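\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, margin=1.2in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mR}{\mathcal R}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^1\to L^\infty$ estimates of Erdo\u{g}an, Goldberg and Green for $H=(-\Delta)^\alpha+V$ on $\R^n$, where $n\geq2$ and $\frac{n+1}4\leq\alpha<\frac n2$. A single oscillatory integral estimate covers all dimensions, energies and times. The argument also requires less decay of $V$ when $n\geq3$, and it gives the rate $|t|^{-s}$ for $e^{itH}H^{s-\frac n{2\alpha}}P_{ac}(H)$, $0<s\leq\frac n2$.
\end{abstract}

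\title[A short proof of fractional dispersive estimates]{A short proof of dispersive estimates for fractional order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A solution of a dispersive equation spreads out while its mass is conserved, so its height must fall. The rate at which it falls is the basic linear input in the study of small solutions to nonlinear problems. A potential may trap part of the solution in bound states, but one expects the rest to decay as though the potential were absent. The usual proofs write this part as an oscillatory integral of the resolvent. Much of their length comes from the number of regimes in which the integral is estimated.

This paper concerns equations of fractional order, for which the expected decay was proved by Erdo\u{g}an, Goldberg and Green \cite{EGG}. We show that one estimate serves for all of the regimes. As a function of the frequency $\lambda$, the free resolvent kernel at distance $r$ is nearly a real constant while $\lambda r\leq1$. Beyond that point it is $e^{i\lambda r}$ times a slowly varying amplitude. We record these two properties in a norm. The norm controls the oscillatory integral, and it behaves well under products, with the distances adding.

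To be precise, let
$$
H=(-\Delta)^\alpha+V
$$
on $L^2(\R^n)$, where $(-\Delta)^\alpha$ has symbol $|\xi|^{2\alpha}$ and $V$ is real, bounded and decaying. Write $\mR_0(z)=((-\Delta)^\alpha-z)^{-1}$ and $\mR_V(z)=(H-z)^{-1}$, and let $P_{ac}(H)$ project onto the absolutely continuous subspace. The problem is to show that $e^{itH}P_{ac}(H)$ maps $L^1$ to $L^\infty$ with the bounds of the free evolution.

For $\alpha=1$ such bounds go back to Journ\'e, Soffer and Sogge \cite{JSS}. In three dimensions, Rodnianski and Schlag \cite{RS} summed the Born series for small potentials, Goldberg and Schlag \cite{GS} treated large potentials by estimating the remainder in a finite Born series, and Beceanu and Goldberg \cite{BG} reached a scaling-critical class with an operator-valued Wiener theorem. The last method was extended in \cite{EGGint} to integers $\alpha\geq2$ with $2\alpha<n<4\alpha$.

For non-integer $\alpha$, the proof in \cite{EGG} compares $\mR_0$ with the resolvent of the Laplacian. It then derives weighted limiting absorption bounds for $\mR_V$ and its derivatives, using work of Zhang, Huang and Zheng \cite{ZHZ}. The cases $n=2$ and $n\geq3$ are treated separately, and each has three oscillatory integral arguments: for the Born terms at high energy, for the tail at high energy, and for low energy. A second route is the $L^p$ boundedness of the wave operators \cite{EGGwave}. It builds on the resolvent bounds of \cite{EGG}, is restricted to $\alpha>1$, and assumes some smoothness of $V$ when $\alpha=\frac{n+1}4$.

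\subsection{Main Results}

Let $\la x\ra=(1+|x|^2)^{1/2}$ and $v=|V|^{1/2}$. Put $U=1$ where $V\geq0$ and $U=-1$ elsewhere. As in \cite{EGG}, zero is called a \emph{regular point} of the spectrum if $U+v(-\Delta)^{-\alpha}v$ is invertible on $L^2$.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $\frac{n+1}4\leq\alpha<\frac n2$ and $0<s\leq\frac n2$. Let $V$ be real with $|V(x)|\les\la x\ra^{-\beta}$, where
$$
\beta>n+2\max(1,s).
$$
If $H$ has no positive eigenvalues and zero is a regular point, then
$$
\big\|e^{itH}H^{s-\frac n{2\alpha}}P_{ac}(H)\big\|_{L^1\to L^\infty}\les|t|^{-s}.
$$
\end{theorem}

The power of $H$ may be unbounded on $L^2$. The assertion is that, on integrable functions in its domain, the operator is given by a kernel of size $O(|t|^{-s})$. This kernel defines it on all of $L^1$.

Both main theorems of \cite{EGG} are special cases. For $n=2$ and $\frac34\leq\alpha<1$, the choice $s=1$ gives
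$$
\|e^{itH}H^{1-\frac1\alpha}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-1}\qquad\text{if }\beta>4,
$$
which is \cite[Theorem 1.1]{EGG}. For $n\geq3$ we have $\alpha\geq1$, so $s=\frac n{2\alpha}$ lies in $(1,\frac n2]$, and
$$
\|e^{itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\frac n{2\alpha}}\qquad\text{if }\beta>n+\tfrac n\alpha.
$$
Since $\frac n\alpha<4$, this contains \cite[Theorem 1.2]{EGG}, where $\beta>n+4$. The range $0<s\leq\frac n2$ appears in \cite{EGGint} for integer $\alpha$, and in \cite{EGGwave} under the restrictions mentioned above.

Apart from basic Fourier analysis and spectral theory, we quote only van der Corput's lemma and the asymptotics of the Fourier transform of the sphere. In particular we use no formula for the resolvent of the Laplacian, no separate representation of the free spectral density, and no previously known limiting absorption principle.

Several ideas are borrowed, although all of them are proved here. The form of the kernel bounds in Proposition~\ref{prop:free}, and the localization near $|\xi|=\lambda$ in its proof, follow \cite{EGG}. Writing a resolvent as a time integral of the half-wave group is classical. The spatial integration in Lemma~\ref{lem:born} is that of \cite{RS}. The use of a long Born series, with the phase $e^{i\lambda(|x|+|y|)}$ removed from its tail, is taken from \cite{EGG} and \cite{GS}; the latter credits similar kernels to Yajima. Dyadic decomposition of Stone's formula is used, for example, in \cite{LSY}, and Section~\ref{sec:spec} is an easy case of an argument of Agmon \cite{Ag}. Our contribution is the norm \eqref{eq:a}--\eqref{eq:b}, together with the reduction of every term to Lemmas~\ref{lem:prod} and~\ref{lem:osc}.

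Section~\ref{sec:res} introduces the norm and estimates the free resolvent. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:spec} supplies the one step in which the spectral hypotheses are used.

\section{Resolvent estimates}\label{sec:res}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Implicit constants never depend on $t$, $\lambda$, $N$, $r$ or the spatial variables. Put
$$
\mu=n-2\alpha,\qquad\kappa=\tfrac{n-1}2.
$$
The assumption on $\alpha$ says that $0<\mu\leq\kappa$. It implies $2\alpha\geq\frac32$ and $2\alpha<n<4\alpha$. Fix a non-integer $\sigma$ with
\begin{equation}\label{eq:sigma}
\max(1,s)<\sigma<\min\big(\tfrac{n+1}2,\tfrac{\beta-n}2\big),
\end{equation}
and let $\ell=\lceil\sigma\rceil$.

For a function $f(\lambda)$ with values in a Banach space, and for $N>0$, we measure smoothness at scale $N$ by the H\"older norm
$$
\|f\|_N=\|f(N\,\cdot)\|_{C^\sigma([\frac12,2])}.
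$$
This is the sum of the suprema of the derivatives of order at most $\ell-1$ and the H\"older seminorm, of exponent $\sigma-\ell+1$, of the last of them. Leibniz's rule and the bound $|e^{i\theta}-1|\leq\min(2,|\theta|)$ give
\begin{equation}\label{eq:rules}
\|fg\|_N\les\|f\|_N\|g\|_N,\qquad\|e^{i\lambda r}\|_N\les\la Nr\ra^\sigma\quad(r\in\R),
\end{equation}
for any bounded bilinear product $fg$. If $f(\lambda)=f(\lambda,\cdot)$ takes values in an $L^2$ space, then $\|f\|_N\les\big\|\,\|f(\cdot,z)\|_N\big\|_{L^2_z}$.

The size of the free resolvent at frequency $N$ and distance $r>0$ will be
$$
\omega_N(r)=r^{-\mu}\la Nr\ra^{\mu-\kappa}.
$$
Since $\mu\leq\kappa$, the function $\omega_N(r)$ is decreasing and $r^\kappa\omega_N(r)$ is nondecreasing. Hence
\begin{equation}\label{eq:omega}
\omega_N(r)\leq r^{-\mu},\qquad\omega_N(r)\leq\max(1,\rho/r)^\kappa\,\omega_N(\rho)\quad(r,\rho>0).
\end{equation}
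For $f$ defined on $[0,\infty)$ and $r>0$, let $[f]_r$ be the least $A$ such that
\begin{align}
\|e^{-i\lambda r}f\|_N&\leq A\,\omega_N(r)&&\text{for all }N>0,\label{eq:a}\\
\|f-f(0)\|_N&\leq A\,N^\mu&&\text{for }0<N\leq1/r.\label{eq:b}
\end{align}
If $[f]_r\les1$, then for all $N>0$
\begin{equation}\label{eq:crude}
\|f(0)\|\les r^{-\mu},\qquad\|f\|_N\les r^{-\mu}\la Nr\ra^\sigma,\qquad\|f-f(0)\|_N\les N^\mu\la Nr\ra^\sigma.
\end{equation}
Indeed, the second bound follows from \eqref{eq:rules}--\eqref{eq:a}, and the first follows from it and \eqref{eq:b} as $N\to0$. The third is \eqref{eq:b} when $Nr\leq1$, and follows from the other two when $Nr>1$.

Let $\Sigma=\{\lambda\neq0:0\leq\arg\lambda\leq\frac\pi{4\alpha}\}$. For non-real $\lambda\in\Sigma$, let $G(\lambda,x)$ be the convolution kernel of $\mR_0(\lambda^{2\alpha})$. Let $G(0,x)=c_{n,\alpha}|x|^{-\mu}$ be the kernel of $(-\Delta)^{-\alpha}$, which is real.

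\begin{prop}\label{prop:free}
For $x\neq0$, the function $G(\cdot,x)$ extends continuously to $\Sigma$, and $|G(\lambda,x)|\les|x|^{-\mu}$ there. On $[0,\infty)$ it satisfies
$$
[G(\cdot,x)]_{|x|}\les1.
$$
\end{prop}

Let $B(\lambda)$ be the operator on $L^2$ with kernel $U(x)v(x)G(\lambda,x-y)v(y)$.

\begin{prop}\label{prop:B}
The operators $B(\lambda)$ are compact, and are norm continuous on $\Sigma$ and on $[0,\infty)$. In the operator norm,
$$
\|B\|_N\les\la N\ra^\sigma,\qquad\|B-B(0)\|_N\les N^\mu\la N\ra^\sigma,\qquad\|B(\lambda)\|\les\la\lambda\ra^{-1/4}\quad(\lambda\geq0).
$$
\end{prop}

The decay of $V$ enters through the following elementary bound.

\begin{lemma}\label{lem:weight}
For $0\leq\gamma<\frac n2$ we have $\big\|\la z\ra^\sigma v(z)|x-z|^{-\gamma}\big\|_{L^2_z}\les\la x\ra^{-\gamma}$. Consequently
\begin{equation}\label{eq:HS}
v(x)\la x-y\ra^\sigma|x-y|^{-\mu}v(y)\in L^2(\R^{2n}).
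\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, $\la z\ra^\sigma v(z)\les\la z\ra^{-\frac n2-\epsilon}$ for some $\epsilon>0$. This is square integrable, which handles the region $|x-z|\geq\frac12\la x\ra$. In the remaining region $\la z\ra\geq\frac12\la x\ra$, so its contribution is $\les\la x\ra^{-\frac n2}\la x\ra^{\frac n2-\gamma}$. For \eqref{eq:HS}, use $\la x-y\ra\les\la x\ra\la y\ra$ and take $\gamma=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $r=|x|$. Since $G(N\lambda,x)=N^\mu G(\lambda,Nx)$ and $\omega_N(r)=N^\mu\omega_1(Nr)$, it suffices to take $\lambda\in\Sigma$ with $\frac12\leq|\lambda|\leq2$, and to verify \eqref{eq:a} and \eqref{eq:b} for $N=1$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,4]$, and set
$$
b_\lambda(\xi)=\frac{1-\chi(|\xi|)}{|\xi|^{2\alpha}-\lambda^{2\alpha}},\qquad g_\lambda(\rho)=\chi(\rho)\,\frac{\rho-\lambda}{\rho^{2\alpha}-\lambda^{2\alpha}}.
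$$
The singularity at $\rho=\lambda$ is removable, so $g$ is smooth in $(\lambda,\rho)$. When $\im\lambda>0$ we have $(\rho-\lambda)^{-1}=i\int_0^\infty e^{i\tau(\lambda-\rho)}d\tau$, and therefore
\begin{equation}\label{eq:split}
G(\lambda,x)=\check b_\lambda(x)+i\int_0^\infty e^{i\lambda\tau}W_\lambda(\tau,x)\,d\tau,\qquad W_\lambda(\tau,\cdot)=\big(e^{-i\tau|\xi|}g_\lambda(|\xi|)\big)^{\vee}.
\end{equation}

Recall that
$$
\int_{S^{n-1}}e^{ix\cdot\theta}\,d\theta=e^{ir}a_+(r)+e^{-ir}a_-(r),\qquad|a_\pm^{(j)}(r)|\les\la r\ra^{-\kappa-j}\quad(j\geq0);
$$
see \cite[\S1.2]{So}. Thus $W_\lambda(\tau,x)$ is a constant multiple of $\sum_\pm\int e^{-i\rho(\tau\mp r)}a_\pm(\rho r)g_\lambda(\rho)\rho^{n-1}d\rho$. Integration by parts in $\rho$ gives, for all $j$, $M$ and $\tau\geq0$,
\begin{equation}\label{eq:W}
|\partial_\lambda^jW_\lambda(\tau,x)|\les\la r\ra^{-\kappa}\la\tau-r\ra^{-M}.
\end{equation}
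Next, $|\nabla_\xi^k\partial_\lambda^jb_\lambda|\les|\xi|^{-k}\la\xi\ra^{-2\alpha}$ for all $j$ and $k$. Cutting $b_\lambda$ smoothly into dyadic pieces $|\xi|\approx L$ and integrating by parts in each, we get
\begin{equation}\label{eq:bcheck}
|\partial_\lambda^j\check b_\lambda(x)|\les\sum_{L\in2^\Z}\min(L^\mu,L^n)\la Lr\ra^{-n-1}\les\min(r^{-\mu},r^{-n}).
\end{equation}
These two bounds show that \eqref{eq:split} extends continuously to real $\lambda$ and is $O(r^{-\mu})$.

Now let $\lambda\in[\frac12,2]$, and call the integral term in \eqref{eq:split} $w(\lambda)$. A derivative of $e^{i\lambda(\tau-r)}$ in $\lambda$ costs a factor $\tau-r$, which \eqref{eq:W} absorbs. Hence $\|e^{-i\lambda r}w\|_{N=1}\les\la r\ra^{-\kappa}$. With \eqref{eq:rules} and \eqref{eq:bcheck}, this gives
$$
\|e^{-i\lambda r}G(\cdot,x)\|_{N=1}\les\la r\ra^{-\kappa}+\la r\ra^\sigma\min(r^{-\mu},r^{-n})\les\omega_1(r),
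$$
because $n-\sigma\geq\kappa$. This proves \eqref{eq:a}.

For \eqref{eq:b} we have $r\leq1$, so $\|w\|_{N=1}\les1$. Moreover $\check b_\lambda-G(0,\cdot)$ is the inverse Fourier transform of $b_\lambda-|\xi|^{-2\alpha}$. This function and its $\lambda$-derivatives are $O(|\xi|^{-2\alpha}\la\xi\ra^{-2\alpha})$, which is integrable since $2\alpha<n<4\alpha$. Thus $\|G(\cdot,x)-G(0,x)\|_{N=1}\les1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Since $\la Nr\ra\leq\la N\ra\la r\ra$, the first two bounds hold in the Hilbert--Schmidt norm by Proposition~\ref{prop:free}, \eqref{eq:crude} and \eqref{eq:HS}. The second gives continuity at $0$. Compactness, and continuity on $\Sigma$, follow from $|G(\lambda,x)|\les|x|^{-\mu}$, \eqref{eq:HS} and dominated convergence.

For the last bound we may take $\lambda\geq1$. Cut the integral in the formula \eqref{eq:split} for $G(1,x)$ at $\tau=T\geq1$. This writes $G(1,\cdot)=F_1+F_2$, where $F_2$ is the integral over $\tau>T$. The Fourier transform of $F_1$ is $O(T)$, while \eqref{eq:W} gives
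$$
|F_2(x)|\leq\frac1T\int_0^\infty\tau\,|W_1(\tau,x)|\,d\tau\les\frac{\la x\ra^{1-\kappa}}T\leq\frac{\la x\ra}{T|x|^\mu}.
$$
Now $G(\lambda,x)=\lambda^\mu F_1(\lambda x)+\lambda^\mu F_2(\lambda x)$. By Plancherel's theorem, the first term contributes $O(\lambda^{-2\alpha}T)$ to $\|B(\lambda)\|$. By \eqref{eq:HS} and $\sigma>1$, the second contributes $O(\lambda/T)$. Take $T=\lambda^{5/4}$ and recall that $2\alpha\geq\frac32$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:spec}, whose proof uses only Section~\ref{sec:res}, shows that
\begin{equation}\label{eq:inv}
\sup_{\lambda\geq0}\|(I+B(\lambda))^{-1}\|<\infty.
\end{equation}
Write $(f,g)=\int fg$ and $p_x(\lambda)=v\,G(\lambda,x-\cdot)$. By Proposition~\ref{prop:free} and Lemma~\ref{lem:weight}, $p_x$ is a continuous $L^2$-valued function on $\Sigma$, bounded uniformly in $x$ and $\lambda$. The resolvent identity $\mR_V=\mR_0-\mR_0v(I+B)^{-1}Uv\mR_0$ shows that, for non-real $\lambda\in\Sigma$ near the positive axis, $\mR_V(\lambda^{2\alpha})$ has kernel
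\begin{equation}\label{eq:GV}
G_V(\lambda;x,y)=G(\lambda,x-y)-\big(p_x(\lambda),(I+B(\lambda))^{-1}Up_y(\lambda)\big).
\end{equation}
This kernel is continuous in $\lambda$ up to $(0,\infty)$, with the locally uniform bound $O(1+|x-y|^{-\mu})$. Since $H$ commutes with complex conjugation, the boundary value of $\mR_V$ from below has the conjugate kernel. By Stone's formula, tested on $C_c(\R^n)$, the spectral measure of $H$ is absolutely continuous on $(0,\infty)$, and its density at $\lambda^{2\alpha}$ has kernel $\frac1\pi\im G_V(\lambda;x,y)$. The negative spectrum is discrete by Weyl's theorem, so $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$.

Fix $t\neq0$ and a nonnegative $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{N\in2^\Z}\varphi(\lambda/N)=1$ for $\lambda>0$. For scalar $f$ put
$$
I_N(f)=\int_0^\infty e^{it\lambda^{2\alpha}}\lambda^{2\alpha s-\mu-1}\varphi(\lambda/N)\,\im f(\lambda)\,d\lambda,\qquad S(f)=\sum_{N\in2^\Z}|I_N(f)|.
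$$
Then $\frac{2\alpha}\pi I_N(G_V(\cdot\,;x,y))$ is the kernel of $e^{itH}H^{s-\frac n{2\alpha}}\varphi(H^{\frac1{2\alpha}}/N)P_{ac}(H)$. On its domain, the operator in Theorem~\ref{thm:main} is the strong sum of these pieces. The theorem therefore reduces to the following bound.

\begin{prop}\label{prop:goal}
Uniformly in $x\neq y$, we have $S(G_V(\cdot\,;x,y))\les|t|^{-s}$.
\end{prop}

\subsection{Products and oscillatory integrals}

We need two properties of the norms $[\,\cdot\,]_r$.

\begin{lemma}\label{lem:prod}
Suppose that $[f_j]_{r_j}\les1$ for $0\leq j\leq k$, and let $f=f_0\cdots f_k$ be a bounded multilinear product. Then, with $r=r_0+\dots+r_k$,
$$
[f]_r\les\sum_{i=0}^k\prod_{j\neq i}r_j^{-\mu}.
$$
\end{lemma}

\begin{proof}
Let $r_i$ be the largest of the $r_j$, so that $r\leq(k+1)r_i$. By \eqref{eq:rules} and \eqref{eq:omega},
$$
\|e^{-i\lambda r}f\|_N\les\prod_j\omega_N(r_j)\les\omega_N(r)\prod_{j\neq i}r_j^{-\mu}.
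$$
For $N\leq1/r$, apply \eqref{eq:crude} to each factor in
$$
f-f(0)=\sum_{i=0}^kf_0(0)\cdots f_{i-1}(0)\,\big(f_i-f_i(0)\big)\,f_{i+1}\cdots f_k.
$$
Since every $Nr_j\leq1$, the $i$th term has norm $\les N^\mu\prod_{j\neq i}r_j^{-\mu}$.
\end{proof}

\begin{lemma}\label{lem:osc}
If $f$ is scalar and $f(0)$ is real, then $S(f)\les|t|^{-s}[f]_r$ for every $r>0$.
\end{lemma}

\begin{proof}
Let $T>0$ and $\rho\in\R$, and let $a$ be supported in $[\frac12,2]$ with $\|a\|_{C^\sigma(\R)}\les1$. Put $\Phi(\lambda)=\pm T\lambda^{2\alpha}+\rho\lambda$. For a large constant $C=C(\alpha)$, we have
\begin{equation}\label{eq:model}
\Big|\int e^{i\Phi}a\,d\lambda\Big|\les
\begin{cases}
T^{-1/2}&\text{if }T/C\leq|\rho|\leq CT,\\
\la T\ra^{-\sigma}&\text{otherwise.}
\end{cases}
\end{equation}
The first bound is van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}, which bounds the integral by a constant times $(\min|\Phi''|)^{-1/2}\|a\|_{C^1}$. In the second case, $u=\Phi/(T+|\rho|)$ has bounded derivatives and $|u'|\gtrsim1$ on $[\frac12,2]$. With $u$ as the variable, the integral becomes $\int e^{i\tau u}h(u)\,du$, where $\tau=T+|\rho|$ and $h$ has bounded support and bounded $C^\sigma$ norm. This is $O(\la\tau\ra^{-\sigma})$, as one sees by integrating by parts $\ell-1$ times and then averaging the integral with its translate under $u\mapsto u+\pi/\tau$.

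Normalize $[f]_r=1$ and put $T=|t|N^{2\alpha}$. Rescaling gives
$$
|t|^sI_N(f)=T^s\int e^{\pm iT\lambda^{2\alpha}}\lambda^{2\alpha s-\mu-1}\varphi(\lambda)\,N^{-\mu}\im f(N\lambda)\,d\lambda.
$$
If $Nr\leq1$, then $N^{-\mu}\im f(N\lambda)$ is bounded in $C^\sigma([\frac12,2])$ by \eqref{eq:b}, because $f(0)$ is real. We then use \eqref{eq:model} with $\rho=0$. If $Nr>1$, then \eqref{eq:a} gives
$$
N^{-\mu}\im f(N\lambda)=(Nr)^{-\kappa}\big(e^{iNr\lambda}a(\lambda)+e^{-iNr\lambda}\,\overline{a(\lambda)}\big),\qquad\|a\|_{C^\sigma([\frac12,2])}\les1,
$$
and we use \eqref{eq:model} with $\rho=\pm Nr$.

It follows that $|t|^s|I_N(f)|\les T^s\la T\ra^{-\sigma}$, unless $Nr>1$ and $T/C\leq Nr\leq CT$. These bounds have sum $O(1)$, since $0<s<\sigma$ and $T$ runs through a geometric progression. In the exceptional case $|t|N^{2\alpha-1}\approx r$, which holds for only $O(1)$ dyadic $N$ because $2\alpha>1$. For each of these $T\gtrsim1$, and
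$$
|t|^s|I_N(f)|\les T^{s}\,T^{-\kappa}\,T^{-\frac12}=T^{s-\frac n2}\les1.\qedhere
$$
\end{proof}

\subsection{The Born series}

Insert $(I+B)^{-1}=\sum_{k<K}(-B)^k+(-B)^K(I+B)^{-1}$ into \eqref{eq:GV}. This gives
\begin{equation}\label{eq:born}
G_V=\sum_{k=0}^K(-1)^kG_k-E_K,\qquad E_K=\big(p_x,(-B)^K(I+B)^{-1}Up_y\big),
\end{equation}
where, with $z_0=x$ and $z_{k+1}=y$,
$$
G_k(\lambda)=\int_{\R^{nk}}\prod_{j=0}^kG(\lambda,z_j-z_{j+1})\prod_{j=1}^kV(z_j)\,dz_1\cdots dz_k.
$$
For $k=0$ this means $G(\lambda,x-y)$. For $k\geq1$ the integral converges absolutely, uniformly in $\lambda$, by Lemma~\ref{lem:weight} and the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:born}
For each $k\geq0$, we have $S(G_k)\les|t|^{-s}$ uniformly in $x\neq y$.
\end{lemma}

\begin{proof}
Let $r_j=|z_j-z_{j+1}|$. Since $V$ is real, the imaginary part falls on the product of the free kernels, and this product is real at $\lambda=0$. Proposition~\ref{prop:free} and Lemmas~\ref{lem:prod} and~\ref{lem:osc} give
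$$
S(G_k)\les|t|^{-s}\sum_{i=0}^k\int_{\R^{nk}}\prod_{j\neq i}r_j^{-\mu}\prod_{j=1}^k|V(z_j)|\,dz_1\cdots dz_k.
$$
In the $i$th term nothing links $z_i$ to $z_{i+1}$. Integrate in the order $z_i,\dots,z_1$ and then $z_{i+1},\dots,z_k$. Each integration contributes at most $\sup_w\int|V(z)||w-z|^{-\mu}dz$, which is finite by Lemma~\ref{lem:weight} with $\gamma=\mu/2$.
\end{proof}

The tail is handled by the same two lemmas, as a product of three factors with distances $\la x\ra$, $1$ and $\la y\ra$.

\begin{lemma}\label{lem:tail}
For $K$ large enough, we have $S(E_K)\les|t|^{-s}$ uniformly in $x$ and $y$.
\end{lemma}

\begin{proof}
We transfer some decay in $\lambda$ from $B^K$ to the outer factors. Let $q(\lambda)=1+\lambda^n$, so that
$$
\|q^{\pm1}\|_N\les\la N\ra^{\pm n},\qquad\|q^{\pm1}-1\|_N\les N^\mu\quad(N\leq1).
$$
With $\Gamma=q^2(-B)^K(I+B)^{-1}U$, we have $E_K=(q^{-1}p_x,\Gamma q^{-1}p_y)$. We claim that
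\begin{equation}\label{eq:claim}
[q^{-1}p_x]_{\la x\ra}\les1,\qquad[\Gamma]_1\les1,
\end{equation}
in $L^2$ and in the operator norm respectively. Lemma~\ref{lem:prod} then gives $[E_K]_{\la x\ra+1+\la y\ra}\les1$. Since $p_x(0)$, $p_y(0)$ and the kernel of $B(0)$ are real, so is $E_K(0)$, and Lemma~\ref{lem:osc} finishes the proof.

For the first claim, let $r=|x-z|$. Then $|r-\la x\ra|\leq2\la z\ra$, so Proposition~\ref{prop:free}, \eqref{eq:rules} and \eqref{eq:omega} give
$$
\|e^{-i\lambda\la x\ra}G(\cdot,x-z)\|_N\les\la N\ra^\sigma\la z\ra^\sigma\omega_N(r)\leq\la N\ra^\sigma\la z\ra^\sigma\Big(1+\frac{\la x\ra^\kappa}{r^\kappa}\Big)\omega_N(\la x\ra).
$$
Multiply by $v(z)$ and take the $L^2_z$ norm. By Lemma~\ref{lem:weight} with $\gamma=0$ and $\gamma=\kappa$, we obtain $\|e^{-i\lambda\la x\ra}p_x\|_N\les\la N\ra^\sigma\omega_N(\la x\ra)$. The factor $q^{-1}$ absorbs $\la N\ra^\sigma$, and \eqref{eq:a} follows. If $N\leq1/\la x\ra$, then $\la Nr\ra\les\la z\ra$, so \eqref{eq:crude} and Lemma~\ref{lem:weight} give $\|p_x-p_x(0)\|_N\les N^\mu$. Now \eqref{eq:b} follows from
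$$
q^{-1}p_x-p_x(0)=q^{-1}(p_x-p_x(0))+(q^{-1}-1)p_x(0).
$$

For the second claim, we note that for $K\geq\ell$
\begin{equation}\label{eq:powers}
\|B^K\|_N\les\la N\ra^{\ell\sigma-\frac{K-\ell}4},\qquad\|(I+B)^{-1}\|_N\les\la N\ra^{\ell\sigma}.
\end{equation}
Indeed, the $C^\sigma$ norm involves at most $\ell-1$ derivatives and one difference. These affect at most $\ell$ factors of $B^K$. By Proposition~\ref{prop:B}, each affected factor is $O(\la N\ra^\sigma)$ and each of the others is $O(\la N\ra^{-1/4})$. For the inverse, use
\begin{equation}\label{eq:diff}
(I+B(\lambda))^{-1}-(I+B(\lambda'))^{-1}=(I+B(\lambda))^{-1}\big(B(\lambda')-B(\lambda)\big)(I+B(\lambda'))^{-1}
\end{equation}
and the resulting formula for the derivative. Each term contains at most $\ell$ derivatives or differences of $B$, and its other factors are bounded by \eqref{eq:inv}.

For $N\leq1$, each of $q$, $B$ and $(I+B)^{-1}$ is therefore $O(1)$ in $\|\cdot\|_N$. Each also differs from its value at $0$ by $O(N^\mu)$, by Proposition~\ref{prop:B} and \eqref{eq:diff} with $\lambda'=0$. Both properties pass to the product $\Gamma$, which gives \eqref{eq:a} and \eqref{eq:b} for $N\leq1$. For $N>1$, \eqref{eq:rules} and \eqref{eq:powers} give
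$$
\|e^{-i\lambda}\Gamma\|_N\les N^{\sigma+2n+2\ell\sigma-\frac{K-\ell}4}\leq N^{-\kappa}\les\omega_N(1)
$$
once $K$ is large enough. This proves \eqref{eq:claim}.
\end{proof}

Since $S$ is subadditive, \eqref{eq:born} and Lemmas~\ref{lem:born} and~\ref{lem:tail} yield Proposition~\ref{prop:goal}, and with it Theorem~\ref{thm:main}.

\section{Spectral characterization}\label{sec:spec}

It remains to prove \eqref{eq:inv}. The point is that a null vector of $I+B(\lambda)$ with $\lambda>0$ produces an eigenfunction of $H$. The decay of $V$ makes this easy, because the relevant Fourier transform is continuously differentiable.

\begin{lemma}\label{lem:spec}
The operator $I+B(\lambda)$ is invertible on $L^2$ for every $\lambda\geq0$, and the inverses are uniformly bounded.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:B}, $B(\lambda)$ is compact, is continuous on $[0,\infty)$, and tends to $0$ at infinity. By the Fredholm alternative, it is enough to show that each $I+B(\lambda)$ is injective. For $\lambda=0$ this is the regularity assumption, since $I+B(0)=U(U+v(-\Delta)^{-\alpha}v)$.

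Let $\lambda>0$ and $B(\lambda)\phi=-\phi$ with $\phi\in L^2$. Put $h=v\phi$ and $\psi_\epsilon=\mR_0(\lambda^{2\alpha}+i\epsilon)h$. By the continuity of $B$ on $\Sigma$, we have $Uv\psi_\epsilon\to-\phi$ in $L^2$ as $\epsilon\to0^+$. Hence $\int\psi_\epsilon\bar h\to-\int U|\phi|^2$, which is real. Since $v$ is bounded and $\la x\ra v\in L^2$, we also have $\widehat h\in L^2\cap C^1$. Taking imaginary parts, we find
$$
0=\lim_{\epsilon\to0^+}\int_{\R^n}\frac{\epsilon\,|\widehat h(\xi)|^2}{(|\xi|^{2\alpha}-\lambda^{2\alpha})^2+\epsilon^2}\,d\xi=\frac\pi{2\alpha\lambda^{2\alpha-1}}\int_{|\xi|=\lambda}|\widehat h|^2.
$$
So the $C^1$ function $\widehat h$ vanishes on the sphere $|\xi|=\lambda$, and
$$
\widehat\psi(\xi):=\frac{\widehat h(\xi)}{|\xi|^{2\alpha}-\lambda^{2\alpha}}
$$
is bounded near that sphere. It follows that $\la\xi\ra^{2\alpha}\widehat\psi\in L^2$, so $\psi$ lies in the domain of $H$. By dominated convergence $\psi_\epsilon\to\psi$ in $L^2$, and therefore $Uv\psi=-\phi$. Thus
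$$
\big((-\Delta)^\alpha-\lambda^{2\alpha}\big)\psi=v\phi=-V\psi.
$$
Since $H$ has no positive eigenvalues, $\psi=0$, and hence $\phi=0$.
\end{proof}

\end{document}
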